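\documentclass[12pt,journal,final,onecolumn]{IEEEtran}
\usepackage[cmex10]{amsmath}
\usepackage{amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{construction}{Construction}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\title{Shannon-Type Converses Cannot Establish\\ the Optimality of Coded Caching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a large network with $N$ files and caches holding $M$ files each, coded
caching delivers any set of requests at a rate of about $N/M$, even with
decentralized placement. Whether any scheme does better is the central open
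problem of the area. A series of converse bounds has reduced the possible
improvement from a factor of $12$ to a factor of about $2$. All of these
bounds are combinations of Shannon's inequalities.

We prove that this line of argument cannot reach a factor of $1$. For every
number of files, number of users, and cache size, we construct a polymatroid
that satisfies all constraints of the caching problem and has rate at most
$\frac{169}{192}N/M\approx0.88\,N/M$. No combination of Shannon's
inequalities on the files, caches, and messages can certify a higher rate. We
also show that in large networks no linear scheme comes close to this
polymatroid. Hence either nonlinear schemes beat all linear ones by a constant
factor, or the Shannon outer bound is loose by a constant factor.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Caches filled during quiet hours can reduce the load of a network during busy
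hours. Maddah-Ali and Niesen showed that the reduction is far larger when the
server codes across the requests of different users~\cite{mn14}. They then
showed that the gain survives when the caches are filled without any
coordination~\cite{mn15}. With $N$ files and caches of size $M$, their
decentralized scheme needs a rate of at most $N/M-1$, however many users share
the link. They proved that no scheme improves on it by more than a factor of
$12$.

Work on removing this factor has proceeded from both sides.
\begin{itemize}
\item \emph{Better Schemes:} Storing coded content lowers the rate when there
are at least as many users as files~\cite{tianchen18,gomez18}. When the files
far outnumber the users, we know of no improvement on the centralized scheme
of~\cite{mn14}. In that regime it is optimal among all schemes that store
uncoded bits~\cite{wan20,yu18}.

\item \emph{Better Converses:} The cut-set bound of~\cite{mn14} was
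strengthened in~\cite{sengupta15,ghasemi17,wang18,yu19}. Yu, Maddah-Ali, and
Avestimehr~\cite{yu19} determined the optimal rate within a factor of
$2.00884$. For large libraries they determined it exactly when there are at
most five users, or when each cache holds at least half of the library.
Tian~\cite{tian18} obtained further bounds for small systems by linear
programming.
\end{itemize}

The converses in the second group share one method. They add up instances of
Shannon's inequalities applied to the files, the caches, and the messages sent
for various demands. The number of available instances is doubly exponential
in the number of users, and each bound uses very few of them. It is natural to
ask whether a better selection would prove that coded caching is optimal, at
least in large systems.

In this paper, we answer this question in the negative. We construct a
\emph{pseudo-scheme}: an assignment of a joint entropy to every set of files,
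caches, and messages that obeys all of Shannon's inequalities and all
constraints of the caching problem. Its rate is at most $\frac{169}{192}N/M$.
Every converse obtained by the method above applies to this pseudo-scheme, and
so cannot exceed its rate. Table~\ref{tab:intro} shows the resulting picture
for one system.

\begin{table}[htbp]
\centering
\caption{Rates for $10^4$ users, $10^6$ files, and caches of $10^4$ files}
\label{tab:intro}
\begin{tabular}{lr}
\hline
Conventional uncoded caching & $9900$\\
Decentralized coded caching~\cite{mn15} & $99.0$\\
Centralized coded caching~\cite{mn14} & $98.0$\\
Every Shannon-type converse (this paper) & at most $88.1$\\
Converse of~\cite{yu19} & about $49$\\
\hline
\end{tabular}
\end{table}

The closest earlier result is due to Cao and Xu~\cite{cao20}. They found by
computer that, for three files and three users, linear schemes obey two bounds
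that are not of Shannon type. That result concerns one small system, in which
coded placement is already known to help. The obstruction found here holds for
arbitrarily large libraries, and it persists as a constant factor when the
system grows.

We do not determine the optimal rate of unrestricted schemes, and we do not
know whether the pseudo-scheme can be realized by random variables. We do show
that in large systems it cannot be realized by a linear scheme. Settling the
problem thus requires either a nonlinear scheme or a converse of a different
kind.

The paper proceeds as follows. Section~\ref{sec:problem} defines the model and
the Shannon bound. Section~\ref{sec:construction} presents the pseudo-scheme.
Section~\ref{sec:performance} evaluates its rate and compares it with coded
caching and with general linear schemes. Section~\ref{sec:extensions} treats
variants of the model, and Section~\ref{sec:discussion} discusses what remains
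open. The proofs are in the appendices.

\section{Problem Setting}
\label{sec:problem}

We use the model of~\cite{mn14,mn15}. A server holds $N$ independent files
$W_1,\dots,W_N$, each uniformly distributed on $F$ bits, and is connected to
$K$ users by a shared error-free link. Write $[N]=\{1,\dots,N\}$. In the
\emph{placement} phase, user $k$ stores a function $Z_k$ of the files, of at
most $MF$ bits. In the \emph{delivery} phase, the users announce a demand
$d=(d_1,\dots,d_K)\in[N]^K$. The server then sends a function $X_d$ of the
files, of at most $RF$ bits. User $k$ must recover $W_{d_k}$ from $Z_k$ and
$X_d$, with error probability vanishing as $F\to\infty$. The infimum of the
achievable rates $R$ is denoted by $R^\star(M)$. Throughout, $M\in(0,N]$ and
\begin{equation*}
t\triangleq KM/N.
\end{equation*}

Two achievable rates serve as benchmarks. If $M\geq1$ or $N\geq K$, the
decentralized scheme of~\cite[Theorem~1]{mn15} achieves
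\begin{equation}
\label{eq:RD}
R_D(M)=(N/M-1)\bigl(1-(1-M/N)^K\bigr).
\end{equation}
If $N\geq K$, the centralized scheme of~\cite{mn14} achieves
\begin{equation}
\label{eq:RC}
R_C(M)=\frac{K-t}{1+t}
\end{equation}
for integer $t$, and the linear interpolation of these values otherwise.

We now make precise what Shannon's inequalities can prove. Let
\begin{equation*}
\Omega\triangleq\{W_n:n\in[N]\}\cup\{Z_k:k\in[K]\}\cup\{X_d:d\in[N]^K\},
\end{equation*}
regarded as a set of formal symbols. A real function $h$ on the subsets of
$\Omega$ is a \emph{polymatroid} if $h(\emptyset)=0$, if $h$ is nondecreasing
under inclusion, and if it is submodular:
\begin{equation*}
h(\mc A)+h(\mc B)\geq h(\mc A\cup\mc B)+h(\mc A\cap\mc B)
\quad\text{for all }\mc A,\mc B\subset\Omega.
\end{equation*}
These axioms are equivalent to the nonnegativity of all conditional entropies
and conditional mutual informations~\cite{fujishige78,yeung97}.

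\begin{definition}
\label{def:pseudo}
A \emph{pseudo-scheme} with memory $M$ and rate $R$ is a polymatroid $h$ on
$\Omega$ such that, for all $\mc T\subset[N]$, $k\in[K]$, and $d\in[N]^K$,
\begin{align}
h(\{W_n:n\in\mc T\})&=|\mc T|, & h(\Omega)&=N, \label{eq:files}\\
h(\{Z_k\})&\leq M, & h(\{X_d\})&\leq R, \label{eq:sizes}\\
h(\{Z_k,X_d,W_{d_k}\})&=h(\{Z_k,X_d\}). \label{eq:decode}
\end{align}
The \emph{Shannon bound} $R_S(M)$ is the least rate of a pseudo-scheme with
memory $M$.
\end{definition}

Condition~\eqref{eq:files} says that the files are independent and determine
everything else. Condition~\eqref{eq:decode} says that every user decodes.
Given a sequence of schemes with vanishing error, divide all joint entropies
by $F$ and pass to a convergent subsequence. By Fano's inequality, the limit
is a pseudo-scheme. Hence $R_S(M)\leq R^\star(M)$.

A \emph{Shannon-type converse} is a lower bound on $R$ deduced from the
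polymatroid axioms and \eqref{eq:files}--\eqref{eq:decode}. The best such
bound is exactly $R_S(M)$.

\begin{example}[\emph{Cut-Set Bound}]
Take $s\leq\min\{N,K\}$ users and $\lfloor N/s\rfloor$ demands in which these
users request $s\lfloor N/s\rfloor$ different files. By~\eqref{eq:decode} and
submodularity, adding those files to the set of the corresponding caches and
messages does not increase $h$. Therefore
\begin{equation*}
sM+\lfloor N/s\rfloor R\geq s\lfloor N/s\rfloor.
\end{equation*}
This is the converse used in~\cite{mn14,mn15}. In large systems it gives about
$N/(4M)$. The converse of~\cite{yu19} gives about $N/(2M)$, and it is also of
Shannon type.
\end{example}

\section{A Pseudo-Scheme for Coded Caching}
\label{sec:construction}

The pseudo-scheme depends on a set $\mc S\subset\Omega$ only through three
counts. Define the \emph{closure} of $\mc S$ by adding all files that are
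decoded from a cache and a message in $\mc S$:
\begin{equation*}
\cl(\mc S)\triangleq\mc S\cup\{W_{d_k}:Z_k\in\mc S,\ X_d\in\mc S\}.
\end{equation*}
Suppose that $\cl(\mc S)$ consists of $m$ messages, $s$ caches, and $y$ files.
We set
\begin{equation}
\label{eq:h}
h(\mc S)\triangleq N-g(m,s,y).
\end{equation}
The \emph{profile} $g$ is defined for integers $m,s\geq0$ and $0\leq y\leq N$.
It represents the uncertainty about the library that remains given $\mc S$.
The next lemma, proved in Appendix~\ref{app:closure}, reduces all of Shannon's
inequalities to conditions on this function of three variables.

\begin{lemma}
\label{lem:closure}
Suppose that $g$ has the following properties.
\begin{enumerate}
\item[(a)] It is nonnegative and nonincreasing in each variable, and
$g(0,0,y)=N-y$.
\item[(b)] All of its second differences, pure and mixed, are nonnegative.
\item[(c)] For all $m,s\geq0$ and $0\leq y<N$,
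\begin{equation}
\label{eq:key}
g(m,s,y)+g(m+1,s+1,y+1)\geq g(m+1,s,y)+g(m,s+1,y).
\end{equation}
\end{enumerate}
Then, for every $K$, the function $h$ in~\eqref{eq:h} is a pseudo-scheme with
memory $N-g(0,1,0)$ and rate $N-g(1,0,0)$.
\end{lemma}

Condition~\eqref{eq:key} has a direct interpretation. Whatever else is known,
one more cache and one more message must overlap by enough to account for the
unknown part of one more file.

We now specify the profile. Write $a^+\triangleq\max\{a,0\}$.

\begin{construction}
\label{con:1}
Given $N$ and $M$, put
\begin{equation*}
\delta\triangleq\frac{13}{16M},\qquad
\varepsilon\triangleq\frac{12M}{13N},\qquad
x\triangleq m\delta,\qquad z\triangleq s\varepsilon,\qquad
p\triangleq1-\frac yN.
\end{equation*}
Define
\begin{equation*}
P\triangleq(1-z)^+(p-x)^+,\qquad
Q\triangleq(1-x)^+(p-z)^+,\qquad
B\triangleq\frac19\Bigl(\bigl(\tfrac12-x-z\bigr)^+\Bigr)^3,
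\end{equation*}
and let
\begin{equation}
\label{eq:g}
g(m,s,y)\triangleq N\Bigl(\frac{P+Q}{2}+B-\frac1{72}\Bigr)^+.
\end{equation}
\end{construction}

A simpler profile shows where these terms come from.

\begin{example}[\emph{A Profile with Rate $N/M$}]
\label{eg:simple}
Take $g=N(P+Q)/2$, with any $\delta,\varepsilon\in(0,1]$ satisfying
$N\delta\varepsilon=1$. The memory is $N\varepsilon$ and the rate is
$N\delta$, so the rate equals $N/M$. Consider a point at which all factors of
$P$ and $Q$ are positive. There the overlap of a cache and a message is
$N\delta\varepsilon=1$, while the unknown part of a file is only $1-(x+z)/2$.
Thus~\eqref{eq:key} is nearly tight at the origin, and it has slack once many
caches or messages are known.

Construction~\ref{con:1} spends this slack. It lowers the overlap to
$N\delta\varepsilon=3/4$. This violates~\eqref{eq:key}, but only in the
triangle $x+z<1/2$. The cubic term $B$ supplies the missing overlap on that
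triangle. It raises the memory and the rate by a factor of at most $13/12$
each. The product of memory and rate therefore changes by a factor of at most
\begin{equation*}
\frac34\cdot\Bigl(\frac{13}{12}\Bigr)^2=\frac{169}{192}.
\end{equation*}
\end{example}

\begin{remark}[\emph{Role of the Two Components}]
The term $P$ imitates ordinary coded caching, in which a cache holds a piece
of every file and a message mixes many files. The term $Q$ is its mirror
image, with caches and messages exchanged. The first creates slack when many
caches are known, and the second when many messages are known. Together they
confine the violation in Example~\ref{eg:simple} to a neighborhood of the
origin, where it is cheap to repair.
\end{remark}

\begin{remark}[\emph{Symmetry}]
The function $h$ is invariant under relabeling the users and the files. The
symmetrization arguments used in~\cite{tian18,yu19} therefore do not exclude
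it.
\end{remark}

\section{Performance Analysis}
\label{sec:performance}

Section~\ref{sec:rate} gives the rate of the pseudo-scheme.
Section~\ref{sec:known} compares it with the decentralized and centralized
coded caching schemes. Section~\ref{sec:linear} compares it with all linear
schemes.

\subsection{Rate of the Pseudo-Scheme}
\label{sec:rate}

The following theorem is our main result. It is proved in
Appendix~\ref{app:main}.

\begin{theorem}
\label{thm:main}
For every number of files $N$, every number of users $K$, and every
$M\in(0,N]$, Construction~\ref{con:1} yields a pseudo-scheme with memory $M$
and rate $\frac{169}{192}N/M$. Consequently,
\begin{equation*}
R_S(M)\leq\frac{169}{192}\cdot\frac NM.
\end{equation*}
\end{theorem}

The bound does not depend on $K$, and it depends on $N$ only through the
fraction $M/N$. Adding users, files, or demands to a Shannon-type argument
therefore cannot overcome it.

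\subsection{Comparison with Decentralized and Centralized Coded Caching}
\label{sec:known}

The function $(K-t)/(1+t)$ is convex in $t$, so it is a lower bound on
$R_C(M)$ also for noninteger $t$. Moreover, $(1-M/N)^K\leq e^{-t}$. Combining
these two facts with \eqref{eq:RD}, \eqref{eq:RC}, and Theorem~\ref{thm:main}
gives the following comparison.

\begin{corollary}
\label{cor:known}
For $N\geq K$ and $0<M<N$,
\begin{equation*}
\frac{R_S(M)}{R_D(M)}\leq\frac{169}{192}\cdot\frac{1}{(1-M/N)(1-e^{-t})},
\qquad
\frac{R_S(M)}{R_C(M)}\leq\frac{169}{192}\cdot\frac{1+1/t}{1-M/N}.
\end{equation*}
\end{corollary}

Two consequences stand out.
\begin{itemize}
\item \emph{No Exact Converse for Large Libraries:} For $K\leq5$, Shannon's
inequalities prove that the centralized scheme is optimal as
$N\to\infty$~\cite[Theorem~3]{yu19}. They cannot prove this for all $K$. With
$K=256$, $M=N/16$, and any $N\geq256$, we have
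$R_S(M)\leq169/12<240/17=R_C(M)$.

\item \emph{No Asymptotic Converse:} Fix a fraction $M/N<23/192$ and let
$N\geq K\to\infty$. Both $R_D(M)$ and $R_C(M)$ tend to $N/M-1$, while $R_S(M)$
stays bounded away from this value. As the fraction tends to zero, the
guaranteed shortfall tends to $23/192$, or about $12\%$.
\end{itemize}

\subsection{Comparison with Linear Schemes}
\label{sec:linear}

Corollary~\ref{cor:known} leaves open the possibility that the Shannon bound
is tight and that a better scheme of the familiar kind has been overlooked. We
now exclude this.

In a \emph{linear} scheme, each file consists of $F$ symbols from a finite
field, all caches and messages are linear functions of the library, and
decoding is error free. Arbitrary coding across files is allowed in both
phases. Let $R_L(M)$ be the infimum of the rates of linear schemes. The
schemes of~\cite{mn14,mn15} are linear, so
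\begin{equation*}
R_S(M)\leq R^\star(M)\leq R_L(M)\leq R_D(M).
\end{equation*}
The comparison needs a converse for linear schemes. A self-contained proof of
the following one is given in Appendix~\ref{app:linear}.

\begin{proposition}
\label{prop:linear}
If $M/N+2/\sqrt t<1$, then
\begin{equation*}
R_L(M)\geq\Bigl(1-\frac MN-\frac2{\sqrt t}\Bigr)^2\frac N{M+1}.
\end{equation*}
\end{proposition}

Together with Theorem~\ref{thm:main}, this separates the Shannon bound from
all linear schemes.

\begin{corollary}
\label{cor:dichotomy}
Consider any sequence of systems with $M\to\infty$, $M/N\to0$, and
$KM/N\to\infty$. Then
\begin{equation*}
\liminf\frac{R_L(M)}{R_S(M)}\geq\frac{192}{169}.
\end{equation*}
In particular, every system far enough along the sequence satisfies at least
one of
\begin{equation*}
R_L(M)\geq1.065\,R^\star(M),\qquad R^\star(M)\geq1.065\,R_S(M).
\end{equation*}
\end{corollary}

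The last statement holds because $1.065^2<192/169$. In the first case,
nonlinear schemes beat all linear ones by a constant factor. In the second,
the Shannon bound is loose by a constant factor.

\section{Extensions}
\label{sec:extensions}

The obstruction carries over to several variants of the model considered
in~\cite{mn15}. In each case, the Shannon bound is defined as in
Definition~\ref{def:pseudo}, with the variables and constraints of that
variant.

\subsection{Tree Networks}

Let the users be the leaves of a tree rooted at the server, and let each
router send functions of the message it receives. For each demand $d$, let
every link carry the symbol $X_d$ of our pseudo-scheme. All router and
decoding constraints then hold. Hence no Shannon-type argument can show that
the most loaded link needs a rate above $\frac{169}{192}N/M$. For comparison,
the scheme of~\cite{mn15} loads every link with many descendants at a rate
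close to $N/M-1$ when $M>1$.

\subsection{Shared Caches}

Suppose that groups of $L$ users share a cache of size $LM$. Represent this
cache by the set of the $L$ symbols $Z_k$ of its users. By subadditivity, its
value under $h$ is at most $LM$, and every user still decodes. So the Shannon
bound is again at most $\frac{169}{192}N/M$. With many users, the rate
achieved in~\cite{mn15} is close to $N/M-L$.

\subsection{Average Rate}

Suppose that the demand is uniformly distributed on $[N]^K$ and that the
expected rate is to be minimized. Theorem~\ref{thm:main} still holds, since
the pseudo-scheme meets the stated rate for every demand. The proof of
Proposition~\ref{prop:linear} uses only the expected message size under this
distribution. Hence Corollary~\ref{cor:dichotomy} holds for the average rate
as well.

\section{Discussion}
\label{sec:discussion}

\subsection{Connection to Secret Sharing and Network Coding}

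Exhibiting a polymatroid is a standard way to show the limits of Shannon's
inequalities. Csirmaz used it for share sizes in secret
sharing~\cite{csirmaz97}. Dougherty, Freiling, and Zeger used it for a network
built from the V\'amos matroid~\cite{dfz07}. The caching network was not
designed to produce such an effect. The specific ingredients here are the
closure construction of Lemma~\ref{lem:closure} and the profile~\eqref{eq:g}.

\subsection{Scope of the Obstruction}

Theorem~\ref{thm:main} covers arguments that involve only the files, the
caches, and the messages. It does not cover arguments that introduce further
random variables, such as the copies used to prove non-Shannon
inequalities~\cite{zhang98}. Nor does it cover converses for restricted
classes of schemes, such as those of~\cite{wan20,yu18}.

The proof of Proposition~\ref{prop:linear} escapes the obstruction by
intersecting subspaces. This amounts to extracting the mutual information of
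two variables as a third variable. Such extraction is always possible for
linear functions, but not for general random variables~\cite{hammer00}.

\subsection{The Unrestricted Tradeoff}

We have not decided between the two cases of Corollary~\ref{cor:dichotomy},
and we make no claim that the constant $169/192$ is the best possible. If
decentralized coded caching is asymptotically optimal among all schemes, then
the proof of this fact must go beyond Shannon's inequalities on the variables
of the problem.

\appendices

\section{Proof of Lemma~\ref{lem:closure}}
\label{app:closure}

For a set $\mc S$ consisting of $m$ messages, $s$ caches, and $y$ files, put
$h_0(\mc S)\triangleq N-g(m,s,y)$. Then $h(\mc S)=h_0(\cl(\mc S))$. We write
$\mc S+u$ for $\mc S\cup\{u\}$. Recall that a set function $f$ is submodular
if and only if
\begin{equation}
\label{eq:elementary}
f(\mc S+u)+f(\mc S+v)\geq f(\mc S)+f(\mc S+u+v)
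\end{equation}
for all $\mc S$ and all distinct $u,v\notin\mc S$. By (a) and (b), $h_0$ is
therefore a polymatroid.

We first check the constraints on $h$. The empty set, every singleton, and
every set of files is its own closure. This gives $h(\emptyset)=0$, the stated
memory and rate, and the first part of~\eqref{eq:files}. By (a), we have
$0\leq g(m,s,N)\leq g(0,0,N)=0$, so $h(\Omega)=N$. The two sets
in~\eqref{eq:decode} have the same closure, so~\eqref{eq:decode} holds. Since
$\cl$ and $h_0$ are nondecreasing, so is $h$.

It remains to prove~\eqref{eq:elementary} for $h$. Put
\begin{equation*}
\mc A\triangleq\cl(\mc S+u),\quad
\mc B\triangleq\cl(\mc S+v),\quad
\mc C\triangleq\cl(\mc S),\quad
\mc U\triangleq\cl(\mc S+u+v).
\end{equation*}
We must show that
\begin{equation}
\label{eq:goal}
h_0(\mc A)+h_0(\mc B)\geq h_0(\mc C)+h_0(\mc U).
\end{equation}
Note that $\mc C\subset\mc A\cap\mc B$. If $\mc U=\mc A\cup\mc B$,
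then~\eqref{eq:goal} follows because $h_0$ is a polymatroid.

Assume then that $\mc U\neq\mc A\cup\mc B$. Every cache--message pair in
$\mc S+u+v$, other than possibly $\{u,v\}$, lies in $\mc S+u$ or in $\mc S+v$.
Hence, after exchanging $u$ and $v$ if necessary,
\begin{equation*}
u=Z_k,\qquad v=X_d,\qquad W_{d_k}\notin\mc A\cup\mc B,\qquad
\mc U=(\mc A\cup\mc B)+W_{d_k}.
\end{equation*}
Closure adds only files. We can therefore write $\mc A=(\mc C\cup\mc T_1)+u$
and $\mc B=(\mc C\cup\mc T_2)+v$ for some sets of files $\mc T_1,\mc T_2$. Let
$\mc C'\triangleq\mc C\cup\mc T_1\cup\mc T_2$. This set contains none of $u$,
$v$, and $W_{d_k}$. We have
\begin{align*}
h_0(\mc A)+h_0(\mc C')&\geq h_0(\mc C'+u)+h_0(\mc C\cup\mc T_1),\\
h_0(\mc B)+h_0(\mc C\cup\mc T_1)&\geq h_0(\mc C'+v)+h_0(\mc C),\\
h_0(\mc C'+u)+h_0(\mc C'+v)&\geq h_0(\mc C')+h_0(\mc U).
\end{align*}
The first two inequalities hold because $h_0$ is a polymatroid. The third
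is~\eqref{eq:key}, evaluated at the counts of $\mc C'$. Adding the three
gives~\eqref{eq:goal}. \hfill$\square$

\section{Proof of Theorem~\ref{thm:main}}
\label{app:main}

We verify the hypotheses of Lemma~\ref{lem:closure}. Write $g=Ne^+$, where
\begin{equation*}
e\triangleq\frac{P+Q}2+B-\frac1{72}.
\end{equation*}
Put $\eta\triangleq1/N$, and note that $\delta\varepsilon=\frac34\eta$.

We will use the following observation to pass from $e$ to $e^+$. If real
numbers satisfy $e_0\geq\max\{e_1,e_2\}$ and $e_0+e_3\geq e_1+e_2$, then
\begin{equation}
\label{eq:positive}
e_0^++e_3^+\geq e_1^++e_2^+.
\end{equation}
Indeed, if $e_1$ and $e_2$ are both positive, the right-hand side equals
$e_1+e_2\leq e_0+e_3$. Otherwise it equals $\max\{e_1,e_2\}^+\leq e_0^+$.

\emph{Property (a).} Each of $P$, $Q$, and $B$ is nonincreasing in $m$, $s$,
and $y$. Hence so are $e$ and $g$, and $g$ is nonnegative by definition. At
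$m=s=0$ we have $P=Q=p$ and $B=1/72$, so $g(0,0,y)=Np=N-y$.

\emph{Property (b).} A convex function of a nonnegative linear combination of
$m$, $s$, and $y$ has nonnegative second differences. This applies to $B$ and
to each of the two factors of $P$.

The factors of $P$ are nonnegative and nonincreasing, and they depend on
disjoint sets of variables. A second difference of $P$ is therefore either one
factor times a second difference of the other, or a product of two nonpositive
first differences. In both cases it is nonnegative. The same holds for $Q$,
and hence for $e$. Since $e$ is nonincreasing, \eqref{eq:positive} gives (b).

\emph{Property (c).} Let $x'\triangleq x+\delta$ and
$z'\triangleq z+\varepsilon$. For a function $f$ of $(x,z,p)$, define
\begin{equation*}
\mc Df\triangleq f(x,z,p)+f(x',z',p-\eta)-f(x',z,p)-f(x,z',p).
\end{equation*}
By~\eqref{eq:positive}, it suffices to show that $\mc De\geq0$.

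Expanding the definition gives
\begin{align*}
\mc DP={}&\bigl[(1-z)^+-(1-z')^+\bigr]\bigl[(p-x)^+-(p-x')^+\bigr]\\
&-(1-z')^+\bigl[(p-x')^+-(p-x'-\eta)^+\bigr].
\end{align*}
Call $P$ \emph{active} if $z'<1$ and $x'<p$. If $P$ is not active, the
subtracted term vanishes, so $\mc DP\geq0$. If $P$ is active, the first term
equals $\varepsilon\delta$ and the subtracted term is at most $(1-z')\eta$.
Hence
\begin{equation*}
\mc DP\geq\eta\bigl(z'-\tfrac14\bigr).
\end{equation*}
Similarly, call $Q$ active if $x'<1$ and $z'<p$. Then
$\mc DQ\geq\eta(x'-\frac14)$ if $Q$ is active, and $\mc DQ\geq0$ otherwise.

We claim that
\begin{equation}
\label{eq:deficit}
\mc DP+\mc DQ\geq-\eta\bigl(\tfrac12-x'-z'\bigr)^+.
\end{equation}
This is immediate if both terms are active or if neither is. Suppose that only
$P$ is active. Then $x'<p\leq1$, so the inactivity of $Q$ forces $z'\geq p>x'$.
If $z'\geq\frac14$, the left-hand side of~\eqref{eq:deficit} is nonnegative.
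If $z'<\frac14$, then
\begin{equation*}
\tfrac14-z'\leq\tfrac12-2z'\leq\tfrac12-x'-z',
\end{equation*}
and~\eqref{eq:deficit} follows again. The case in which only $Q$ is active is
symmetric.

The function $B$ does not depend on $p$. It is twice continuously
differentiable, with mixed derivative $\frac23(\frac12-x-z)^+$. Therefore
\begin{equation}
\label{eq:repair}
\mc DB=\int_x^{x'}\!\!\int_z^{z'}\tfrac23\bigl(\tfrac12-a-b\bigr)^+\,db\,da
\geq\tfrac23\,\delta\varepsilon\bigl(\tfrac12-x'-z'\bigr)^+
=\frac\eta2\bigl(\tfrac12-x'-z'\bigr)^+.
\end{equation}
Adding half of~\eqref{eq:deficit} to~\eqref{eq:repair} gives $\mc De\geq0$,
which proves (c).

\emph{Memory and rate.} At $(m,s,y)=(0,1,0)$ we have
$P=Q=(1-\varepsilon)^+\geq1-\varepsilon$. By convexity, $B$ lies above its
tangent at the origin, so $B\geq\frac1{72}-\frac\varepsilon{12}$. Hence
\begin{equation*}
N-g(0,1,0)\leq\tfrac{13}{12}N\varepsilon=M.
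\end{equation*}
The same computation at $(1,0,0)$ gives
\begin{equation*}
N-g(1,0,0)\leq\tfrac{13}{12}N\delta=\frac{169}{192}\cdot\frac NM.
\end{equation*}
Lemma~\ref{lem:closure} now yields the theorem. \hfill$\square$

\section{Proof of Proposition~\ref{prop:linear}}
\label{app:linear}

The proof uses two classical tools. One is the chain of minimizers of a
parametrized submodular function, known as the principal
partition~\cite{fujishige09} or the Harder--Narasimhan
filtration~\cite{hn75}. The other is to condition on coordinates until a
bounded potential stops decreasing, as in correlation
rounding~\cite{raghavendra12}.

Fix a linear scheme with memory $M$ and rate $R$. Let $V$ be the space of
linear forms on the library. Identify each of $W_n$, $Z_k$, and $X_d$ with the
subspace of forms that it determines, so that $W_{d_k}\subset Z_k+X_d$. For
subspaces $A$, $A'$, and $G$, write
\begin{gather*}
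r(A)\triangleq\dim(A)/F,\qquad
r(A|G)\triangleq r(A+G)-r(G)=r(A)-r(A\cap G),\\
I(A;A'|G)\triangleq r(A|G)-r(A|A'+G).
\end{gather*}
These quantities obey the usual rules for entropy and mutual information.

Let $D$ be uniformly distributed on $[N]^K$. Fix a positive integer $L$ and a
real number $\gamma>0$, and put $\xi_i\triangleq i\gamma$ for $0\leq i\leq L$.

\emph{Choice of a user.} For $0\leq j\leq K$ and $i\in[L]$, define
\begin{equation*}
u_j(G)\triangleq\E\bigl[r(X_D|G)\bigm|D_1,\dots,D_j\bigr],\qquad
\phi_{i,j}\triangleq\E\min_{G\subset V}\bigl\{u_j(G)+r(G)/\xi_i\bigr\}.
\end{equation*}
A minimum of averages is at least the average of the minima. Hence
\begin{equation*}
R\geq\phi_{i,0}\geq\phi_{i,1}\geq\dots\geq\phi_{i,K}\geq0.
\end{equation*}
There is therefore a user $k$ for which the numbers
$\epsilon_i\triangleq\phi_{i,k-1}-\phi_{i,k}$ satisfy
\begin{equation}
\label{eq:plateau}
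\sum_{i=1}^L\xi_i\epsilon_i\leq\frac RK\cdot\frac{\gamma L(L+1)}2.
\end{equation}
Fix this $k$, and write $u\triangleq u_{k-1}$.

\emph{A chain of subspaces.} For $i\in[L]$, let $G_i$ minimize
$f_i(G)\triangleq u(G)+r(G)/\xi_i$. It depends on $D_1,\dots,D_{k-1}$ only.
Put $G_0\triangleq\{0\}$ and $G_{L+1}\triangleq V$.

The inclusion $(X_d\cap G)+(X_d\cap G')\subset X_d\cap(G+G')$ shows that
$u(G\cap G')+u(G+G')\leq u(G)+u(G')$. Thus, for $1\leq i<L$,
\begin{align*}
&f_i(G_i\cap G_{i+1})+f_{i+1}(G_i+G_{i+1})\\
&\qquad\leq f_i(G_i)+f_{i+1}(G_{i+1})
-\Bigl(\frac1{\xi_i}-\frac1{\xi_{i+1}}\Bigr)r(G_i|G_{i+1}).
\end{align*}
Minimality forces $r(G_i|G_{i+1})=0$. Hence
$G_0\subset G_1\subset\dots\subset G_{L+1}$.

Let $n_i\triangleq\E[r(G_{i+1})-r(G_i)]$, so that $\sum_{i=0}^Ln_i=N$. Summing
the inequalities $f_{i+1}(G_{i+1})\leq f_{i+1}(G_i)$ over $0\leq i<L$ and
taking expectations gives
\begin{equation}
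\label{eq:rateside}
\sum_{i=0}^{L-1}\frac{n_i}{\xi_{i+1}}\leq\E\,u(G_0)\leq R.
\end{equation}

\emph{The memory constraint.} For $i\in[L]$, put
\begin{equation*}
Y\triangleq Z_k+W_{D_k},\qquad
C_i\triangleq G_i+(Y\cap G_{i+1}),\qquad
J_i\triangleq\E\,I(X_D;Y|G_i),
\end{equation*}
and let $J_{L+1}\triangleq\E\,I(X_D;Y|V)=0$. The numbers
\begin{equation*}
b_i\triangleq\E[r(C_i)-r(G_i)]=\E[r(Y\cap G_{i+1})-r(Y\cap G_i)]
\end{equation*}
have sum at most $M+1$.

The subspace $C_i$ depends on $D_1,\dots,D_k$ only, so it is a candidate in
the minimum defining $\phi_{i,k}$. This gives
\begin{equation*}
\phi_{i,k}\leq\phi_{i,k-1}-\E\,I(X_D;C_i|G_i)+b_i/\xi_i.
\end{equation*}
Since $G_i\subset C_i\subset G_i+Y$, the chain rule gives
\begin{equation*}
I(X_D;Y|G_i)=I(X_D;C_i|G_i)+I(X_D;Y|C_i).
\end{equation*}
Moreover, $Y\cap C_i=Y\cap G_{i+1}$, so $r(Y|C_i)=r(Y|G_{i+1})$. As
$C_i\subset G_{i+1}$, it follows that $I(X_D;Y|C_i)\leq I(X_D;Y|G_{i+1})$.
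Combining these three facts yields
\begin{equation*}
J_i-J_{i+1}\leq b_i/\xi_i+\epsilon_i.
\end{equation*}
We multiply by $\xi_i$, sum over $i$, and use~\eqref{eq:plateau} to obtain
\begin{equation}
\label{eq:memoryside}
\gamma\sum_{i=1}^LJ_i\leq M+1+\frac RK\cdot\frac{\gamma L(L+1)}2.
\end{equation}

\emph{Decoding.} Since $W_{D_k}\subset Z_k+X_D$, we have
\begin{equation*}
I(X_D;Y|G_i)=r(Y|G_i)-r(Z_k|X_D+G_i)\geq r(W_{D_k}|Z_k+G_i).
\end{equation*}
The demand $D_k$ is uniform and independent of $G_i$, and the files span $V$.
Hence
\begin{equation*}
J_i\geq\frac1N\E\,r(V|Z_k+G_i)\geq\frac1N\Bigl(\sum_{l=i}^Ln_l-M\Bigr),
\end{equation*}
and so
\begin{equation}
\label{eq:decodeside}
\gamma\sum_{i=1}^LJ_i\geq\frac1N\sum_{i=0}^Ln_i\xi_i-\frac{\gamma LM}N.
\end{equation}

\emph{Conclusion.} Put $\xi\triangleq\gamma L/2$. For $0\leq i<L$, the
inequality of arithmetic and geometric means gives
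$\xi_i+\xi^2/\xi_{i+1}\geq2\xi-\gamma$. Also $\xi_L=2\xi$. Together
with~\eqref{eq:rateside}, this shows that
\begin{equation*}
\sum_{i=0}^Ln_i\xi_i\geq N(2\xi-\gamma)-\xi^2R.
\end{equation*}
Substituting into~\eqref{eq:decodeside} and comparing
with~\eqref{eq:memoryside} yields
\begin{equation*}
M+1\geq2\xi\theta-\frac{\xi^2R}N,\qquad
\theta\triangleq1-\frac MN-\frac1L-\frac{(L+1)R}{2K}.
\end{equation*}

We may assume that $R\leq N/M$, since otherwise the claimed bound is
immediate. Then $R/K\leq1/t$. The hypothesis implies $t>4$, so the choice
$L=\lceil\sqrt t\,\rceil$ gives
\begin{equation*}
\theta\geq1-\frac MN-\frac1{\sqrt t}-\frac{\sqrt t+2}{2t}
\geq1-\frac MN-\frac2{\sqrt t}>0.
\end{equation*}
The number $\xi>0$ is arbitrary, which forces $R>0$. Taking $\xi=\theta N/R$
gives $M+1\geq\theta^2N/R$, and the proposition follows. \hfill$\square$

\end{document}
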